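# The SU(N) Casson–Lin invariant as a fixed point index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden and Harper used a braid presentation of a labelled link to define a signed count $h_{N,a}$ of projective $SU(N)$ representations, and showed that it is a link invariant. We give a short, complete proof for all $N$ and all allowable labels. The count is a fixed point index. Conjugating the braid or changing the twisting data only conjugates the map, and stabilizing only adds an equation that can be solved for the new variable. As a separate application, we identify $h_{N,a}$ with an ordinary Lefschetz number when two labels are prime to $N$. This proves the Boden–Harper conjecture for two-component links, with the sign $(-1)^{N-1}$.

## 1. Statements and background

### The count

Fix $N\ge2$. Let $G=SU(N)$, with Lie algebra $\mathfrak g$, and let $\omega=e^{2\pi i/N}$. The group $K=PU(N)$ acts on tuples of matrices by conjugation. Let $C\subset G$ be the conjugacy class with characteristic polynomial $t^N+(-1)^N$. It is a flag manifold, so it is closed, orientable and even-dimensional. Also $\omega C=C$.

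Let $L=\ell_1\cup\dots\cup\ell_n\subset S^3$ be an oriented link with $n\ge2$. Labels $a=(a_1,\dots,a_n)$ are *allowable* if
$$0\le a_j<N,\qquad \gcd(a_1,\dots,a_n,N)=1,\qquad N\mid a_1+\dots+a_n .$$

Write $L$ as the closure of $\sigma\in B_k$. Braids act on $G^k$, with letters applied from left to right. The positive crossing $\sigma_i$ replaces $(X_i,X_{i+1})$ by $(X_{i+1},X_{i+1}^{-1}X_iX_{i+1})$. Thus each entry travels along a strand and is conjugated at each undercrossing, and the product $\mu(X)=X_1\cdots X_k$ is preserved.

For $\varepsilon\in\langle\omega\rangle^k$, let $\phi=\varepsilon\sigma$ be the map
$$\phi(X)_i=\varepsilon_i\,\sigma(X)_i=\varepsilon_i\,W_iX_{\pi(i)}W_i^{-1}.\tag{1}$$
Here $W_i$ is the word in $X_1,\dots,X_k$ accumulated along the strand, and the cycles $I_1,\dots,I_n$ of the permutation $\pi$ correspond to the components of $L$. We always take $\varepsilon$ to be *compatible*, meaning that $\prod_{i\in I_j}\varepsilon_i=\omega^{a_j}$ for all $j$. Then $\mu\phi=\mu$. So the diagonal $\Delta$ and the graph $\Gamma$ of $\phi|_{C^k}$ lie in
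$$H_k=\{(X,Y)\in C^k\times C^k:\mu(X)=\mu(Y)\}.$$

A star denotes the open subset of irreducible tuples, on which $K$ acts freely. Boden and Harper define $h_{N,a}(\varepsilon\sigma)$ to be the intersection number of $\Delta^*/K$ with $\Gamma^*/K$ in $H_k^*/K$. They orient $\Delta$ and $\Gamma$ as copies of $C^k$. The base–fibre rule (base first, as in [BHe]) then orients the fibre $H_k^*$ of $\mu(X)\mu(Y)^{-1}$ and the three quotients.

**Theorem 1** (Boden–Harper [BH]). *For every oriented link $L$ with $n\ge2$ components and all allowable labels $a$, the integer $h_{N,a}(\varepsilon\sigma)$ is well defined and depends only on the isotopy class of the labelled link.*

### Previous work

The construction goes back to Lin [L], who treated knots and $SU(2)$. Harper and Saveliev [HS] proved Theorem 1 for $N=n=2$ and showed that the invariant is $\pm\operatorname{lk}(\ell_1,\ell_2)$. Boden and Herald [BHe] showed that the sign is minus. Daemi and Scaduto [DS] computed the related Euler characteristic of $SU(2)$ instanton homology for admissible links.

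The only proof of Theorem 1 in general that I know is the original one. It checks independence of $\varepsilon$ and the first Markov move separately. It leaves the second Markov move to the reader, with references to [HS] and [L], and [HS] in turn refers to [L] for transversality and orientations. Both of those papers treat only $SU(2)$.

### What is new

We keep the use of Markov's theorem, the determinant argument of [BH] for irreducibility, and the idea in [L, HS] of repeating the last matrix under stabilization. We simplify the rest as follows.

1. The count is identified with an index that is independent of orientations. The two invariance proofs [BH, Propositions 3.4 and 3.5] reduce to the remark that certain maps are conjugate.
2. Stabilization becomes the elimination of one variable. The new equation is always transverse, however degenerate the fixed set is. Its sign is that of conjugation by a single matrix.
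3. The computation with maximal tori in [BH, Proposition 3.2] is replaced by a standard orthogonality argument (compare [Go]).

Sections 2 and 3 contain the whole proof. The only topological inputs are elementary intersection theory and the theorems of Alexander and Markov.

Section 4 is not needed for Theorem 1. It applies the same rules to obtain a formula.

**Theorem 2.** *If $a$ is allowable and $a_1,a_2$ are prime to $N$, then*
$$h_{N,a}(L)=\begin{cases}(N!)^{\,n-2}\,\bigl(-\operatorname{lk}(\ell_1,\ell_2)\bigr)^{N-1}&\text{if }a_j=0\text{ for all }j\ge3,\\[2pt]0&\text{otherwise.}\end{cases}$$

After renumbering, the hypothesis holds for all allowable labels if $n=2$ or if $N$ is a prime power. In those cases Theorem 2 gives a second proof of invariance, without Markov's theorem.

For $n=2$, Theorem 2 proves the formula $h_{N,a}=\operatorname{lk}^{N-1}$ of [BH, Conjecture 4.7], corrected by the sign $(-1)^{N-1}$. For $N=2$ this sign agrees with [BHe]. I know of no earlier proof for $N\ge3$.

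## 2. A fixed point index

Unless stated otherwise, maps are smooth and $K$-equivariant, and submanifolds are $K$-invariant. Fix an orientation of $\mathfrak g$, and hence of $G$. Direct sums of oriented spaces refer to splittings of the evident exact sequences.

### Counting solutions

Let $K$ act freely on an oriented manifold $M$, and orient $M/K$ by $TM=(TM/\mathfrak g)\oplus\mathfrak g$. Let $F:M\to R$ be a map. Let $S\subset R$ be a closed cooriented submanifold of codimension $\dim M/K$, with $F^{-1}(S)$ compact.

Write $\#(F,S)$ for the signed number of orbits in $F^{-1}(S)$ after a small perturbation making $F$ transverse to $S$. This is the ordinary intersection number [GP, Chapter 3] of the section $M/K\to(M\times R)/K$ with $(M\times S)/K$. It obeys three standard rules.

**(H) Homotopy.** The count depends only on $F$ near $F^{-1}(S)$. It is unchanged by homotopies during which this set stays in a fixed compact set.

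**(P) Pullback.** If $f:R\to R'$ is transverse to $S'$ and $S=f^{-1}(S')$, with the induced coorientation, then $\#(F,S)=\#(fF,S')$.

**(E) Elimination.** Let $S\subset P\subset R$, where $P$ is a closed submanifold with oriented normal bundle $\nu$. Suppose that $F$ is transverse to $P$, and let $F_0:F^{-1}(P)\to P$ be its restriction. Then $\#(F,S)=\#(F_0,S)$, for the orientations given by
$$TM=\nu\oplus TF^{-1}(P),\qquad \nu(S\subset R)=\nu\oplus\nu(S\subset P).$$

Rule (P) is the chain rule. For (E), perturb $F_0$ inside $P$ to be transverse to $S$, and extend this to a $C^1$-small perturbation of $F$. The preimage of $P$ does not change, so the same orbits are counted. The signs agree because the Jacobian is block triangular.

### The index

A *system* $(Q,\mu,\phi)$ consists of an orientable free $K$-manifold $Q$, a submersion $\mu:Q\to G$, and a map $\phi:Q\to Q$ with $\mu\phi=\mu$ and compact fixed set. Then
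$$H=Q\times_GQ=\{(X,Y):\mu(X)=\mu(Y)\}$$
is a manifold. The map $(v,v')\mapsto v-v'$ identifies the normal bundle of the diagonal $\Delta\subset H$ with $E=\ker d\mu$. Choose an orientation of $Q$, and orient $E$ by $TQ=E\oplus\mathfrak g$, using $d\mu$. Define
$$\operatorname{ind}\phi=\#(\gamma,\Delta),\qquad\text{where }\gamma:Q\to H,\quad\gamma(X)=(X,\phi(X)).$$
So a nondegenerate fixed orbit contributes the sign of
$$1-d\phi:\ TQ/\mathfrak g\longrightarrow E .$$
This is an equivariant analogue of Dold's index for fibre-preserving maps [D].

Reversing the orientation of a component of $Q$ reverses both $TQ/\mathfrak g$ and $E$ there. Hence the index is independent of the orientation of $Q$. It is also unchanged when $\mu$ is multiplied by a central element $c$, since translations preserve the orientation of $G$. Therefore
$$\operatorname{ind}(\theta\phi\theta^{-1})=\operatorname{ind}\phi\quad\text{for every diffeomorphism }\theta\text{ of }Q\text{ with }\mu\theta=c\mu .\tag{2}$$

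## 3. Proof of Theorem 1

### 3.1. The count is an index

**Lemma 3.** *Every fixed point of $\phi=\varepsilon\sigma$ in $G^k$ is irreducible.*

*Proof.* Let $V$ be a common invariant subspace of dimension $r$. By (1),
$$\det(X_i|_V)=\varepsilon_i^{\,r}\det(X_{\pi(i)}|_V).$$
Multiplying over $i\in I_j$ gives $\omega^{ra_j}=1$ for every $j$. Since $\gcd(a_1,\dots,a_n,N)=1$, we get $N\mid r$. ∎

**Lemma 4.** *On any product of conjugacy classes of $G$, the product map $\mu$ is a submersion at each irreducible tuple.*

*Proof.* Put $g_i=X_1\cdots X_i$ and $g_0=1$. Conjugating $X_i$ alone in the direction $u\in\mathfrak g$ gives
$$d\mu\cdot\mu^{-1}=\operatorname{Ad}_{g_{i-1}}u-\operatorname{Ad}_{g_i}u .$$
If $v\in\mathfrak g$ is orthogonal to all these vectors, then $\operatorname{Ad}_{g_i}^{-1}v=\operatorname{Ad}_{g_{i-1}}^{-1}v$ for all $i$. So $v$ commutes with every $g_i$, and hence with every $X_i$. Schur's lemma gives $v=0$. ∎

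Put $Q=(C^k)^*$. Braids and central factors do not change the invariant subspaces of a tuple, so they preserve $Q$. By Lemma 3, $Q$ contains the whole compact fixed set of $\phi|_{C^k}$. By Lemma 4, $(Q,\mu,\phi)$ is a system.

Applied to $(X_1,\dots,X_k,Y_k^{-1},\dots,Y_1^{-1})$, Lemma 4 also shows that $H_k^*$ is a manifold. Its open subset $H=Q\times_GQ$ contains $\Delta^*$ and $\Gamma^*=\gamma(Q)$. Thus the Boden–Harper intersection number is well defined, and
$$h_{N,a}(\varepsilon\sigma)=\operatorname{ind}\phi .\tag{3}$$

To check the sign in (3), use the coordinates $(v,v-v')$ along the diagonal. They preserve orientation because $\dim Q$ is even. Writing $\mathfrak g'$ for the copy of $\mathfrak g$ normal to $H$, we get
$$T(Q\times Q)=(TQ/\mathfrak g)\oplus\mathfrak g\oplus E\oplus\mathfrak g'=\mathfrak g'\oplus(TQ/\mathfrak g)\oplus E\oplus\mathfrak g .$$
The second equality is an even permutation of summands whose dimensions have the same parity. So the base–fibre rule orients $H/K$ as $(TQ/\mathfrak g)\oplus E$, as (3) requires.

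### 3.2. Conjugation and the choice of $\varepsilon$

We apply (2) to two kinds of map $\theta$.

If $\theta$ is the action of a braid $\xi$, then $\theta\phi\theta^{-1}=\varepsilon'(\xi^{-1}\sigma\xi)$. Here $\varepsilon'$ is $\varepsilon$ carried along the strands of $\xi$, so it is compatible.

If $\theta$ is multiplication by $\delta\in\langle\omega\rangle^k$, then $\theta\phi\theta^{-1}=\varepsilon'\sigma$, with $\varepsilon_i'=\delta_i\varepsilon_i\delta_{\pi(i)}^{-1}$. Every compatible $\varepsilon'$ arises this way: solve for $\delta$ around each cycle, using $\prod_{I_j}\varepsilon_i'=\prod_{I_j}\varepsilon_i$.

So the index is independent of $\varepsilon$ and invariant under conjugation of the braid.

### 3.3. Stabilization

The braid $\sigma_k^{\pm1}\sigma\in B_{k+1}$, with the compatible tuple $(\varepsilon,1)$, acts on points $(X,Z)\in C^k\times C$ by
$$\phi^+=(\phi\times\mathrm{id})\circ\sigma_k^{\pm1}.$$
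Write $H^+,\Delta^+,E^+,\gamma^+$ for the objects of this system.

The last entry $b(X,Z)$ of $\phi^+(X,Z)$ is $Z^{-1}X_kZ$ for $\sigma_k$, and $X_k$ for $\sigma_k^{-1}$. In both cases
$$Z=b(X,Z)\iff Z=X_k,\qquad\text{and}\qquad\phi^+(X,X_k)=(\phi(X),X_k).\tag{4}$$
At such a point, let $J$ be the derivative of $b$ with respect to $X_k$. It is the automorphism of $T_ZC$ given by conjugation by $Z^{-1}$ or by $1$. It preserves orientation because $G$ is connected. Since $b=Z$ whenever $X_k=Z$, the linearization of the equation $Z=b$ is
$$(v,z)\longmapsto z-db(v,z)=J(z-v_k).\tag{5}$$

We now eliminate $Z$. By (4) and (H), we may work in the open part of $H^+$ consisting of pairs $((X,Z),(Y,Z'))$ with $X,Y\in Q$. Since $\mu$ is a submersion on $Q$, the equation $Z=Z'$ transversally cuts out the submanifold
$$P=H\times C\ \supset\ \Delta\times C=\Delta^+ .$$
Identify its normal bundle with $TC$ by $z-z'$. Orient $Q\times C$ as $TC\oplus TQ$, so that $E^+=TC\oplus E$.

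By (4) and (5), $\gamma^+$ is transverse to $P$. Its preimage is $\{(X,X_k):X\in Q\}$, and this is oriented as $Q$ because $\det J>0$. On this preimage, $\gamma^+$ followed by the projection $P\to H$ is $\gamma$. Rules (E) and (P) give
$$\operatorname{ind}\phi^+=\operatorname{ind}\phi .$$

### 3.4. Conclusion

We use the labelled forms of the theorems of Alexander and Markov [M, Theorems 3.3 and 3.5]. Every labelled oriented link is a closed braid. Any two braids representing it are related by conjugations and moves $\sigma\leftrightarrow\sigma_k^{\pm1}\sigma$, with the labels carried along. Theorem 1 now follows from (3) and §§3.2–3.3. ∎

## 4. Proof of Theorem 2

Assume that $a_1$ and $a_2$ are prime to $N$, and write $h=\operatorname{ind}\phi$. We use $\ell_1$ to remove the constraint $\mu(X)=\mu(Y)$, and $\ell_2$ to remove the quotient by $K$. What remains is a Lefschetz number.

Below, an equation $f=g$ is counted using the map $(f,g)$ and the diagonal, cooriented so that the linearization is $df-dg$. Choose $p\in I_1$ and $q\in I_2$, and put
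$$M=\{X\in G^k: X_i\in C\text{ for }i\notin I_1\}.$$
Order the factors of $M$ so that $X_q,X_p$ come last, and order equations in the same way.

### Step 1. Enlarging $Q$ to $M^*$ does not change the index

A matrix in $G$ that is conjugate to $\omega^{a_1}$ times itself has spectrum invariant under $\omega$, so it lies in $C$. Hence, by (1) and Lemma 3, all fixed points of $\phi$ in $M$ lie in $Q$.

Let $U\subset M^*$ be the open set where the $X_i$ with $i\in I_1$ have simple spectrum. Recording their conjugacy classes gives a submersion $\kappa:U\to\mathcal A$, where $\mathcal A$ is a product of open simplices. Orient $U$ by $TU=T\mathcal A\oplus\ker d\kappa$.

We have $\kappa\phi=\tau\kappa$, where $\tau(t)_i=\varepsilon_it_{\pi(i)}$. The map $\tau$ has finite order and a single fixed point $t_0$, and $\kappa^{-1}(t_0)=Q$. A map of finite order is linearizable near a fixed point. So the eigenvalues of $d\tau$ at $t_0$ are roots of unity other than $1$, and $\det(1-d\tau)>0$.

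By Lemma 4, $(\kappa,\mu)$ is a submersion. Hence
$$P=\{(X,Y)\in U\times_GU:\kappa(X)=\kappa(Y)\}$$
is a submanifold that contains the diagonal and has normal bundle $T\mathcal A$. The graph of $\phi$ meets $P$ exactly over $Q$, with normal derivative $(1-d\tau)\,d\kappa$. By (E), the index on $M^*$ is the count for $\gamma:Q\to P$.

This map factors through $H\subset P$. The diagonals in $H$ and in $P$ have the same oriented normal space, $\ker d\kappa\cap\ker d\mu$. By (P), the count is $h$.

### Step 2. Dropping one equation and rewriting another

Write $M=M'\times G$, where the last factor is $X_p$. This entry is determined by $\mu(X)$ and the other entries, and $X_p\mapsto\mu(X)$ is an orientation-preserving diffeomorphism of $G$. So the projection $\ker d\mu\to TM'$ is an orientation-preserving isomorphism. Apply (P) to $M^*\times_GM^*\to M'\times M'$. It shows that $h$ counts the orbits of solutions of
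$$X_i=\phi(X)_i\qquad(i\ne p).$$

Put $\zeta=\omega^{a_2}$ and $\lambda=W_qW_{\pi(q)}\cdots W_{\pi^{m-1}(q)}$, where $m=|I_2|$. Substituting around the cycle shows that
$$\phi(X)_q=\zeta\lambda X_q\lambda^{-1}$$
wherever the equations indexed by $I_2\setminus\{q\}$ hold. Near the solution set, join these two maps to $C$ along short geodesics of an invariant metric. This homotopy is stationary wherever the maps agree, so the solution set does not change. By (H), we may replace the $q$-th equation by $X_q=\zeta\lambda X_q\lambda^{-1}$.

### Step 3. Removing the quotient

The first assertion of the next lemma is the classical uniqueness of the clock and shift matrices; see also [BH, Theorem 4.1].

**Lemma 5.** *The set $O=\{(A,B)\in C\times G:A=\zeta BAB^{-1}\}$ is a single free $K$-orbit. Its equation is transverse, and $T(C\times G)=\nu(O)\oplus\mathfrak g$ as oriented spaces.*

*Proof.* Fix a root $\alpha$ of $t^N+(-1)^N$, and take a unit vector $e$ with $Ae=\alpha e$. Then $AB^je=\zeta^j\alpha B^je$, so $e,Be,\dots,B^{N-1}e$ is an orthonormal eigenbasis for $A$. The condition $\det B=1$ forces $B^Ne=(-1)^{N-1}e$. This determines $(A,B)$ up to conjugation. Conversely, these formulas define an irreducible pair in $O$.

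Let $\mathfrak t\subset\mathfrak g$ be the centralizer of $A$, and let $\mathfrak m=\mathfrak t^\perp\cong T_AC$. The map $\beta=\operatorname{Ad}_B$ preserves both. It acts on $\mathfrak t$ as an $N$-cycle, so $\det(1-\beta|_{\mathfrak t})=N$.

Use coordinates $(e^xAe^{-x},e^{y+t}B)$, with $x,y\in\mathfrak m$ and $t\in\mathfrak t$. The equation of $O$ has linearization $(1-\beta)x-y$, which is onto. A normal vector $z\in\mathfrak m$ lifts to $(0,-z,0)$. The orbit direction given by $u+s\in\mathfrak m\oplus\mathfrak t$ is $(u,(1-\beta)u,(1-\beta)s)$. The two orientations are therefore compared by
$$(z,u,s)\longmapsto\bigl(u,\ (1-\beta)u-z,\ (1-\beta)s\bigr),$$
which has determinant $N>0$. ∎

Fix $(A,B)\in O$. By (P), the $q$-th equation may be written as $(X_q,\lambda)\in O$. Perturb all the equations equivariantly to make them transverse. Each orbit of solutions then contains exactly one point at which the map to $C\times G$ takes the value $(A,B)$. By Lemma 5, that point has the same sign as its orbit.

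So $h$ is the ordinary signed count, with no quotient, of the solutions in $M$ of
$$X_i=\phi(X)_i\quad(i\ne p,q),\qquad X_q=A,\qquad\lambda=B .$$
All these solutions lie in $M^*$, because $(A,B)$ is irreducible. They are the fixed points of the non-equivariant map $\Phi:M\to M$ given by
$$\Phi(X)_i=\phi(X)_i\quad(i\ne p,q),\qquad\Phi(X)_q=A,\qquad\Phi(X)_p=B\lambda^{-1}X_p .$$
If $\lambda=e^yB$, then $\Phi(X)_p=e^{-y}X_p$. So the equations $\lambda=B$ and $X_p=\Phi(X)_p$ both have linearization $y$, and the signs agree. Since $M$ is closed, the Lefschetz–Hopf theorem shows that $h$ is the Lefschetz number of $\Phi$.

### Step 4. Computing the Lefschetz number

We use two classical facts about rational cohomology, due to Hopf and Borel (see [Bo]). The second is used in a similar way by Casson [AM] and by Cappell and Miller [CM].

* The ring $H^*(C)$ is generated in degree $2$, and $\chi(C)=N!$. Since $H^1(G)=H^2(G)=0$, the conjugation map $G\times C\to C$ therefore induces the same map on cohomology as the projection.
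* The ring $H^*(G)$ is an exterior algebra on $N-1$ primitive classes $\eta$ of odd degree. Thus $(fg)^*\eta=f^*\eta+g^*\eta$ for the pointwise product of maps $f,g$ into $G$. Constant maps and maps that factor through $C$ pull $\eta$ back to zero.

Let $c_i$ be the exponent sum of $X_i$ in $\lambda$. By these facts, $\Phi$ induces the same map on cohomology as
$$\Psi(X)_i=\varepsilon_iX_{\pi(i)}\quad(i\ne p,q),\qquad\Psi(X)_q=A,\qquad\Psi(X)_p=\Bigl(\prod_{i\in I_1}X_i^{-c_i}\Bigr)X_p .$$
The map $\Psi$ is a product of one map for each cycle $I_j$, and Lefschetz numbers multiply.

*The cycle $I_1$.* The factor is $\det(1-D)^{N-1}$, where $D$ is the matrix of exponent sums of $\Psi$ on $G^{I_1}$. Row $p$ of $1-D$ is $(c_i)_{i\in I_1}$. For $i\ne p$, row $i$ is the difference $e_i-e_{\pi(i)}$ of standard basis vectors. Add all the other columns to column $p$. This leaves $\sum_{I_1}c_i$ in position $(p,p)$ and zeros elsewhere in that column, and the complementary block is unipotent. So $\det(1-D)=\sum_{I_1}c_i$.

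Each positive crossing of $\ell_2$ under $\ell_1$ contributes $-1$ to this sum, each negative one contributes $+1$, and no other crossing contributes. Hence the factor is $(-\operatorname{lk}(\ell_1,\ell_2))^{N-1}$.

*The cycle $I_2$.* Some iterate of the map is constant, so the factor is $1$.

*A cycle $I_j$ with $j\ge3$.* The map has finite order, so its Lefschetz number is the Euler characteristic of its fixed set. That set is a copy of $\{X\in C:\omega^{a_j}X=X\}$. The factor is therefore $N!$ if $a_j=0$, and $0$ otherwise.

The product of these factors is the formula of Theorem 2. ∎
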